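# Semi-discrete hyperbolic equations with characteristic $x$-rings beyond dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a determinant test for the characteristic $x$-ring of a semi-discrete hyperbolic equation to have any prescribed dimension. To a Darboux integrable equation, which may depend on the discrete variable, we attach a Lie algebra that governs this dimension. We determine all its possible nonzero Levi factors: they are $sl_2^q$, $sl_3\oplus sl_2^q$, $sp_4$ and $G_2$. If the algebra is simple, the ring has dimension $3,4,5,8,9,10,11$ or $12$, and explicit equations attain every value.

## 1 Introduction

This paper concerns Darboux integrability of scalar semi-discrete hyperbolic equations. Characteristic rings were introduced for exponential systems in [12] and carried over to semi-discrete equations in [7]. An equation has an $x$-integral exactly when its characteristic $x$-ring $L_x$ is finite dimensional (see [6] for systems and $n$-dependent coefficients). Darboux integrable equations of the form $t_{1x}=t_x+d(t,t_1)$ were listed in [9], and $n$-dependent examples were constructed in [8].

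Zheltukhin and Zheltukhina gave necessary and sufficient conditions for $\dim L_x=4$ in [13] and for $\dim L_x=5$ in [14]. The latter split into three cases. Their reason for studying dimension five was the belief that a finite dimensional ring cannot be larger. For fully discrete equations, integrals of arbitrarily high minimal order are known [5].

We first fix the definitions. Consider an equation
$$t_{n+1,x}=f_n(x,t_n,t_{n+1},t_{n,x}),\qquad n\in\mathbb Z. \tag{1}$$
It is *autonomous* if $f_n$ does not depend on $n$. Write $t_{n,[j]}=\partial_x^jt_n$, $t_{[j]}=t_{0,[j]}$ and $t_x=t_{[1]}$. The dynamical variables are $x$, all $t_n$, and $t_{[j]}$ for $j\ge1$.

We work locally over $\mathbb C$, at a base point where all $f_n$ are holomorphic and $\partial f_n/\partial t_{n,x}\ne0$. For any $n$, the $t_{n,[j]}$ may then replace the $t_{[j]}$ as coordinates. Let $\mathcal F$ be the field of meromorphic germs in finitely many dynamical variables, and let $D_x$ be the total derivative.

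**Definition 1.** An *$x$-integral* is a sequence $F_n(x,t_n,\dots,t_{n+k})\in\mathcal F$, with $k\ge1$ fixed, such that $D_xF_n=0$ and $F_n$ depends on both $t_n$ and $t_{n+k}$. An *$n$-integral of order $m\geq 1$* is an element $I\in\mathcal F$ that depends on $t_{[m]}$ and, for every $n$, can be expressed through $x,t_n,\dots,t_{n,[m]}$. Eq.(1) is *Darboux integrable* if it has integrals of both kinds.

Throughout, $m$ is the least order of an $n$-integral and $I$ is an integral of that order. We assume that $I$ is holomorphic at the base point, with $\partial I/\partial t_{[m]}\ne0$ there.

We extend [14] in two ways. First, one pair of determinant conditions replaces its three cases and works in every dimension. Second, we determine what becomes of the bound five. A Darboux integrable equation has a Lie algebra $\mathfrak g$ over $\mathbb C$ with
$$\dim L_x=\dim\mathfrak g-m+3 .$$
Our main result, Theorem 11, lists all pairs formed by a nonzero Levi factor of $\mathfrak g$ and the order $m$. The bound five holds for $\mathfrak g=sl_2$. For simple $\mathfrak g$ in general the sharp bound is twelve. For example, let $d_n=1$ for even $n$ and $d_n=\nu$ for odd $n$. For $\nu=1,2,3$ the equation
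$$d_n\,(t_{n,x}+t_n^2)+d_{n+1}\,(t_{n+1,x}+t_{n+1}^2)=\nu\,t_nt_{n+1} \tag{2}$$
is Darboux integrable, with $\mathfrak g=sl_3,\ sp_4,\ G_2$ and $\dim L_x=9,\ 10,\ 12$ respectively. We do not classify the radical of $\mathfrak g$.

Several ideas come from elsewhere. The determinant test is a form of the linearized accessibility test of control theory [3], and is related to the Laplace invariants used in [1]. The algebra $\mathfrak g$ is a semi-discrete counterpart of the Vessiot algebra [2], and we obtain it by the argument of Lie and Scheffers on superposition rules [10]. The rank two examples use Miura opers and their reproduction procedure [4, 11]. We have not found Theorem 11, or the Darboux integrability of Eq.(2) for $\nu=2,3$, in the literature.

Section 2 contains the test. Section 3 constructs $\mathfrak g$, Section 4 restricts its Levi factor, and Section 5 gives equations for all the cases that remain.

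## 2 Characteristic ring of arbitrary dimension

Put $\partial_j=\partial/\partial t_{[j]}$ and
$$X=\partial_1,\qquad K=\frac{\partial}{\partial x}+\sum_n t_{n,x}\frac{\partial}{\partial t_n},\qquad\text{so that}\qquad D_x=K+\sum_{j\ge1}t_{[j+1]}\partial_j .$$
The ring $L_x$ is the $\mathcal F$-span of $X$, $K$ and their multiple commutators. Choosing another site as site $0$ rescales $X$ and adds a multiple of $X$ to $K$, so it does not change $L_x$.

Define
$$\xi_n^0=\frac{\partial t_{n,x}}{\partial t_x},\qquad \xi_n^{j+1}=D_x\xi_n^j-\sum_l\xi_l^j\,\frac{\partial t_{n,x}}{\partial t_l},\qquad \Delta_k=\det(\xi_n^j)_{0\le n,j\le k}.$$
Let $\Delta_{n,k}$ be the same determinant computed with site $n$ as site $0$.

**Theorem 2.** *(a) $\dim L_x=2+\operatorname{rank}(\xi_n^j)_{n\in\mathbb Z,\,j\ge0}$.*

*(b) If $\Delta_{n,k}=0$ and $\Delta_{n,k-1}\ne0$ for all $n$, then $\dim L_x=k+2$.*

*(c) An autonomous equation has $\dim L_x=k+2$ if and only if $\Delta_k=0$ and $\Delta_{k-1}\neq0$.*

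**Proof.** The fields $\xi^j=\sum_n\xi_n^j\,\partial/\partial t_n$ satisfy $\xi^0=[X,K]$ and $\xi^{j+1}=[D_x,\xi^j]$. Let $M$ be their span. On commutators of $X$ and $K$ we have $\operatorname{ad}D_x=\operatorname{ad}K+t_{[2]}\operatorname{ad}X$, so $M\subset L_x$.

For the converse, restrict all fields to a finite interval of sites containing $0$, and take the reduced echelon basis $\eta_i$ of $M$. Suppose that $t_{[j]}$, $j\ge1$, is the highest derivative in its coefficients. The coefficient of $t_{[j+1]}$ in $[D_x,\eta_i]\in M$ is $\partial_j\eta_i$, so $\partial_j\eta_i\in M$. This field has zero pivot components and therefore vanishes, a contradiction.

Hence $[X,\eta_i]=0$ and $[K,\eta_i]=[D_x,\eta_i]\in M$. So $\langle X,K\rangle+M$ is invariant under $\operatorname{ad}X$ and $\operatorname{ad}K$, and it equals $L_x$. This proves (a).

On the sites $0,\dots,k$, once some $\xi^j$ depends on its predecessors, so do all later ones. Thus $M$ has full rank on these sites exactly when $\Delta_k\ne0$. In (b), $M$ therefore has rank $k$ on any $k$ consecutive sites and on any $k+1$ consecutive sites. An element of $M$ is then determined by $k$ consecutive components, and $\dim M=k$.

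For an autonomous equation the $\Delta_{n,k}$ are shifts of $\Delta_k$. Part (c) follows from (a) and (b), by considering the first determinant that vanishes. $\Box$

In particular, the five dimensional rings of [14] are characterized by $\Delta_3=0\ne\Delta_2$.

## 3 The Lie algebra of a Darboux integrable equation

From now on Eq.(1) is Darboux integrable. Normalize $I$ to vanish at the base point, and let $x_0$ be the base value of $x$. Solving for the highest derivative gives
$$t_{n,[m]}=\Phi_n(x,t_n,\dots,t_{n,[m-1]},I). \tag{3}$$
Use the variables $x,I,t_n,t_{[1]},\dots,t_{[m-1]}$. Let $Y$ be the field that annihilates $I$ and acts as $D_x$ on the other variables, and put $Y_0=Y|_{I=0}$.

Let $s_n\in\mathbb C^m$ be the vector of initial values at $x_0$ of Eq.(3) with $I=0$. It is a function of $x,t_n,\dots,t_{n,[m-1]}$, and $Y_0s_n=0$. Let $s_n^1$ denote the initial value of $t_n$. By Eq.(1), $s_{n\pm1}$ is a function of $s_n$ and $s_{n\pm1}^1$. For every $n$, the functions
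$$x,\quad I,\quad s_n,\quad s_l^1\ \ (l\ne n) \tag{4}$$
are coordinates. In these coordinates
$$Y=\partial_x+Z(x,I),\qquad Z(x,0)=0,$$
where $Z(x,I)$ is a family of vector fields on the space of sequences $(s_l)$. By Eq.(3), $Zs_l$ depends only on $x,I,s_l$.

Define $\mathfrak g$ to be the Lie algebra over $\mathbb C$ generated by the Taylor coefficients of $Z$ in $x-x_0$ and $I$. It acts on each $s_l$ separately.

**Lemma 3.** *A $\mathbb C$-basis of $\mathfrak g$ is linearly independent over $\mathcal F$, even after restriction to any $k$ consecutive vectors $s_n,\dots,s_{n+k-1}$. Moreover,*
$$\dim L_x=\dim\mathfrak g-m+3. \tag{5}$$

**Proof.** The functions $F_n$ do not depend on $I$ and satisfy $YF_n=0$. Setting $I=0$ gives $\partial_xF_n=0$ in the coordinates (4). Hence $\mathfrak g$ annihilates every $F_n$.

Suppose that an element of $\mathcal F\mathfrak g$ annihilates $s_n,\dots,s_{n+k-1}$. It annihilates $x$, $k$ consecutive $t_l$ and all $F_l$, and therefore all $t_l$. It also annihilates $t_{n,[j]}$ for $j<m$, so it is zero. Thus $\mathcal F\mathfrak g$ has a finite basis $Z_1,\dots,Z_d\in\mathfrak g$, which stays independent on any $k$ consecutive sites.

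Write an element of $\mathfrak g$ as $\sum c_iZ_i$. By Cramer's rule, $c_i$ is a function of $s_n,\dots,s_{n+k-1}$, and also a function of $s_{n-k+1},\dots,s_n$. The coordinates (4) show that it is a function of $s_n$ alone. This holds for every $n$, so $c_i$ is constant by the minimality of $m$. Hence $\dim\mathfrak g=d$, and $Z(x,I)$ is a holomorphic $\mathfrak g$-valued function.

We now compute in two ways the $\mathcal F$-span $\Lambda$ of $\partial_I$, $Y$ and their commutators. The commutators are $\mathfrak g$-valued functions of $x,I$. Let $\mathfrak m$ be their span over the meromorphic functions of $x,I$. It is a Lie algebra invariant under $\partial_I$, so its reduced echelon basis does not depend on $I$. Since $\partial_IZ\in\mathfrak m$ and $Z(x,0)=0$, we get $Z\in\mathfrak m$.

Then $\mathfrak m$ is also invariant under $\partial_x=\operatorname{ad}Y-\operatorname{ad}Z$, so it has a constant basis. It therefore contains the Taylor coefficients of $Z$, and hence $\mathfrak g$. Thus $\dim\Lambda=d+2$.

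In the original variables, $\partial_I$ is proportional to $\partial_m$, and $Y\equiv K+t_{[2]}\partial_1+\dots+t_{[m]}\partial_{m-1}$ modulo $\partial_m$. Successive commutators give $\Lambda=L_x\oplus\langle\partial_2,\dots,\partial_m\rangle$. So $d+2=\dim L_x+m-1$. $\Box$

**Remark 4.** The algebra does not depend on the choice of $I$. Expanding another integral of order $m$ in powers of $I$ shows, by minimality, that it is a function of $x$ and $I$. The coordinates (4) then change by the flow of a time-dependent field in $\mathfrak g$, which preserves $\mathfrak g$.

We shall use the following consequence of Lie's classification of algebras of vector fields on a line.

**(L)** *A subalgebra of codimension one in a complex semisimple Lie algebra is the sum of a Borel subalgebra of an ideal $sl_2$ and all the other simple ideals.*

Let $W_n\subset\mathfrak g$ be the isotropy subalgebra of $s_n$. Statements about the $W_n$ involve finitely many sites at a time and are made at generic points.

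**Lemma 5.** *We have $\operatorname{codim}W_n\le m$, $\dim W_n/(W_n\cap W_{n+1})\le1$ and $W_n\cap\dots\cap W_{n+k-1}=0$. Let $\overline W_n$ be the image of $W_n$ in a quotient of $\mathfrak g$. Then:*

*(a) the Levi factor of $\overline W_n$ is a sum of copies of $sl_2$;*

*(b) if $\overline W_n=\overline W_{n+1}$ for all $n$, then $\overline W_n$ is an ideal.*

**Proof.** The two inequalities hold because $s_n$ has $m$ components and $s_{n+1}$ is determined by $s_n$ and one further coordinate. The intersection vanishes by Lemma 3.

The images of $W_n\cap\dots\cap W_{n+j}$ form a chain of subalgebras descending to zero in steps of codimension at most one. Intersecting this chain with a simple subalgebra of $\overline W_n$ and applying (L) gives (a).

In (b), the ratios of the Plücker coordinates of $\overline W_n$ are functions of $s_l$ for every $l$, so they are constant. Isotropy subalgebras are conjugated by the flows of $\mathfrak g$, so this constant subalgebra is an ideal. $\Box$

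For a holomorphic curve $\ell(x)$ in a Lie algebra, put
$$V_j(x)=\langle\ell,\ell',\dots,\ell^{(j-1)}\rangle,\qquad V_0=0 .$$
We freely replace the disc on which $\ell$ is defined by a smaller one. This does not change the span of its values.

**Lemma 6.** *If $m\ge2$, there is a curve $\ell(x)$ whose values generate $\mathfrak g$ and for which $V_1,\dots,V_{m-1}$ are solvable subalgebras.*

**Proof.** For $m\ge2$ the field $Z=Y-Y_0$ is a multiple of $\partial_{m-1}$. Put $\ell(x)=\partial_IZ(x,0)$, which is a nonzero multiple of $\partial_{m-1}$. By Lemma 3, $Z(x,I)=\lambda(x,I)\ell(x)$ for a scalar function $\lambda$. So the values of $\ell$ generate $\mathfrak g$.

Since $\ell^{(j)}=(\operatorname{ad}Y_0)^j\ell$, we have $\mathcal FV_j=\langle\partial_{m-1},\dots,\partial_{m-j}\rangle$ for $j\le m-1$, while $\ell^{(m-1)}t_0\ne0$. These spans are involutive. By Lemma 3, $V_j$ is a subalgebra for $j\le m-1$, and $\dim V_j=j$ for $j\le m$.

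For $j\le m-1$, differentiation of sections defines a linear map $V_j\to\mathfrak g/V_j$ with kernel $V_{j-1}$. By the Leibniz rule it is a 1-cocycle. On a semisimple subalgebra $\mathfrak l\subset V_j$ it has the form $y\mapsto y\cdot w$, by Whitehead's lemma. The annihilator of $w$ in $\mathfrak l$ has codimension at most one, so by (L) it contains a Borel subalgebra. Hence $w$ is invariant and $\mathfrak l\subset V_{j-1}$. Descending in $j$ gives $\mathfrak l=0$. $\Box$

## 4 The possible Levi factors

Let $\mathfrak s$ be a simple Lie algebra of rank $r$ with $N$ positive roots and Killing form $(\,,\,)$. Let $\mathfrak b$ be a Borel subalgebra with nilradical $\mathfrak n$. When $\mathfrak s$ is a quotient of $\mathfrak g$, the subalgebras $W_n$ bound $m$ from below and the curve $\ell$ bounds it from above.

### 4.1 The lower bound

**Lemma 7.** *Let $r\ge2$, and let $W\subset\mathfrak s$ be a subalgebra with Levi factor $sl_2^q$, $q\ge0$. Then $\operatorname{codim}W\ge N-r+1$. If $r\ge3$, and two such subalgebras $W,W'$ attain this bound and satisfy $\dim W/(W\cap W')\le1$, then $W=W'$.*

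**Proof.** Let $R$ be the radical of $W$. Together with a Borel subalgebra of the Levi factor, it spans a solvable subalgebra $W^0$ of codimension $q$ in $W$. We may assume $W^0\subset\mathfrak b$. Then
$$\operatorname{codim}W=N-q+\dim\mathfrak b/W^0 .$$
If $q\le r-1$, the bound follows, with equality only when $W$ is parabolic and $q=r-1$.

If $q=r$, the Levi factor contains a Cartan subalgebra of $\mathfrak s$, and $R$ is a sum of positive root spaces. A semisimple algebra acts with zero trace, so $R=0$. Also $\mathfrak s\ne sl_3$, since $sl_3$ has no orthogonal roots. Hence $N-r\ge2$ and $\operatorname{codim}W=2(N-r)>N-r+1$.

In the case of equality, $W$ is a maximal parabolic subalgebra. It is obtained by deleting a node $c$ of the Dynkin diagram whose removal leaves no edges. For $r\ge3$ there is at most one such node, so $W$ and $W'$ are conjugate.

Let $G$ be the adjoint group and $P$ the subgroup corresponding to $W$. The $P$-orbit of $W'$ in $G/P$ has dimension $\dim W/(W\cap W')$, and it is a union of Schubert cells. The only cells of dimension at most one are those of the identity and of the simple reflection $\sigma_c$. The $P$-orbit containing the latter also contains the two dimensional cell of $\sigma_i\sigma_c$, for $i$ adjacent to $c$. So $W'=W$. $\Box$

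### 4.2 The upper bound

For $\chi\in\mathfrak n^*$, let $\mathfrak n_\chi=\{y\in\mathfrak n:\chi([y,\mathfrak n])=0\}$. Let $\mathfrak b\chi\subset\mathfrak n^*$ be the tangent space to the orbit of $\chi$ under the Borel subgroup.

**Lemma 8.** *Suppose that $\chi$ does not vanish on the nilradical of any proper parabolic subalgebra containing $\mathfrak b$. Then $\dim\mathfrak b\chi\ge r+\frac12\dim\mathfrak n/\mathfrak n_\chi$.*

**Proof.** The stabilizer of $\chi$ in $\mathfrak b$ is algebraic, so it equals $\mathfrak t\oplus\mathfrak n_\chi$ with $\mathfrak t$ toral. Thus
$$\dim\mathfrak b\chi=r-\dim\mathfrak t+\dim\mathfrak n/\mathfrak n_\chi .$$
The form $\chi([\,,\,])$ is a $\mathfrak t$-invariant symplectic form on $\mathfrak n/\mathfrak n_\chi$, so the weights of $\mathfrak t$ on this space come in opposite pairs. It therefore suffices to show that $\mathfrak t$ acts faithfully.

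Suppose that $0\ne H\in\mathfrak t$ acts trivially, and put $\mathfrak a=[H,\mathfrak n]\subset\mathfrak n_\chi$. Then $\chi$ vanishes on $\mathfrak a+[\mathfrak n,\mathfrak a]$. This space is an ideal of $\mathfrak n$, because $\mathfrak n$ is the sum of $\mathfrak a$ and the centralizer of $H$, which preserves $\mathfrak a$. It contains a simple root vector, and hence the nilradical of a maximal parabolic subalgebra. This contradicts the hypothesis. $\Box$

In the next two lemmas, $\ell(x)$ is a curve whose values generate $\mathfrak s$, and $V_1,\dots,V_b$ are solvable subalgebras. Then
$$\dim V_j=j\qquad\text{for } j\le b+1 . \tag{6}$$
Indeed, otherwise some $V_j$ with $j\le b$ would be a constant solvable subalgebra containing the curve.

The pairs consisting of $x$ and a Borel subalgebra containing $V_b(x)$ form an analytic set that maps properly onto the disc. On a smaller disc this map has a holomorphic section. After conjugation by a holomorphic function of $x$, we may therefore assume $V_b\subset\mathfrak b$. Differentiation becomes $\nabla=\partial_x+\operatorname{ad}\Gamma(x)$ with $\Gamma(x)\in\mathfrak s$. Put $\ell_i=\nabla^i\ell$.

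**Lemma 9.** *If $b\ge3$, then $V_b\subset\mathfrak n$.*

**Proof.** *Step 1: $\ell$ is nilpotent.* We argue before conjugation. On a smaller disc the generalized eigenspaces $\mathfrak s_\lambda$ of $\operatorname{ad}\ell$ are holomorphic, and the linear relations among the eigenvalues that we use are independent of $x$. The eigenvalues on $V_2$ are $0$ and some $\mu$. So the subalgebra $\mathfrak q=\sum_{i\ge0}\mathfrak s_{i\mu}$ contains $\ell$ and $\ell'$.

Differentiation defines a map $\mathfrak q\to\mathfrak s/\mathfrak q$, which commutes with $\operatorname{ad}\ell$ because $\ell'\in\mathfrak q$. The two spectra are disjoint, so this map is zero. Thus $\mathfrak q$ is constant, and $\mathfrak q=\mathfrak s$. The spectrum of $\operatorname{ad}\ell$ is symmetric, so $\mu=0$ and $\ell$ is nilpotent.

Suppose now that $V_j\subset\mathfrak n$ and $\ell_j\notin\mathfrak n$ for some $j$ with $1\le j<b$. We shall reach a contradiction.

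*Step 2: the flag consists of ideals.* Let $y$ be a section of $V_j$ such that $\operatorname{ad}y$ preserves $V_1,\dots,V_{j+1}$. By nilpotency, $[y,V_i]\subset V_{i-1}$ for $i\le j+1$. The identity $[\nabla y,z]=\nabla[y,z]-[y,\nabla z]$ shows that $\operatorname{ad}\nabla y$ preserves $V_1,\dots,V_j$. It also preserves the subalgebra $V_{j+1}$, which contains $\nabla y$.

Starting from $y=\ell$, we find that for $i\le j+1$ the space $V_i$ is an ideal of $V_{j+1}$ and $[V_j,V_i]\subset V_{i-1}$. Let $\mu_i$ be the eigenvalue of $\operatorname{ad}\ell_j$ on $V_{i+1}/V_i$, and put $\mu=\mu_{j-1}$.

*Step 3: $\mu\neq0$ and $p=(\ell_j,\ell_j)\ne0$.* Fix a generic $x$. The semisimple part $\sigma\ne0$ of $\ell_j$ lies in a Cartan subalgebra $\mathfrak h\subset\mathfrak b$ and preserves the flag. Choose a section $u\equiv\ell_{j-1}\pmod{V_{j-1}}$ such that $[\sigma,u]=\mu u$ at this point. Since $\partial_xu\in\mathfrak n$, we have $[\Gamma,u]\equiv\sigma\pmod{\mathfrak n}$.

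Let $\bar\sigma\in\mathfrak h$ be the element on which the roots take the complex conjugates of their values on $\sigma$. Then $[\bar\sigma,u]=\bar\mu u$, and
$$0<(\sigma,\bar\sigma)=([\Gamma,u],\bar\sigma)=-\bar\mu\,(\Gamma,u),\qquad p=(\sigma,\sigma)=-\mu\,(\Gamma,u).$$
So $\mu$ and $p$ are nonzero.

*Step 4: $j\ge2$ and $\mu_{j-2}=\mu$.* We have $(V_j,V_{j+1})=0$. Differentiating $(\ell_{j-1},\ell_j)=0$ gives $(\ell_{j-1},\ell_{j+1})=-p\neq0$. Hence $\ell_{j+1}\notin\mathfrak b$, so $j=b-1\ge2$. Further differentiation gives
$$(V_{j-1},V_{j+2})=0,\qquad (V_{j-2},V_{j+3})=0,\qquad(\ell_{j-2},\ell_{j+2})=p .$$
By Step 2, $([\ell_j,\ell_{j-2}],\ell_{j+1})=0$. Differentiating this identity gives $-\mu p+\mu_{j-2}p=0$.

*Step 5.* Define $\rho_i$ by $[u,\ell_i]\equiv\rho_i\ell_{i-1}\pmod{V_{i-1}}$ for $1\le i\le j$. Put $\rho_0=0$, in agreement with $[u,\ell_0]=0$. Since $[u,u]=0$, we have $\rho_{j-1}=0$. Differentiating $[u,\ell_i]$ gives
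$$\rho_i=\mu_i+\rho_{i+1},\qquad 0\le i\le j-1 .$$
If $\rho_i\ne0$, then $i\ge1$, and $[\sigma,u]=\mu u$ implies $\mu_{i-1}=\mu_i+\mu$. Start from $\rho_{j-2}=\mu_{j-2}=\mu$. By descending induction, $\mu_i$ and $\rho_i$ are positive multiples of $\mu$ for all $i\le j-2$. This contradicts $\rho_0=0$. $\Box$

**Lemma 10.** *If $r=2$, then $b\le N-1$. If $r\ge3$, then $b\le N-r$.*

**Proof.** Both bounds are at least $2$, so assume $b\ge3$. By Lemma 9, $[\Gamma,V_{b-1}]\subset\mathfrak n$. Let $\chi$ be the restriction of $(\Gamma,\cdot)$ to $\mathfrak n$. Then $\chi([\mathfrak b,V_{b-1}])=0$, so $V_{b-1}$ lies in the annihilator of $\mathfrak b\chi$.

If $\Gamma(x)$ stayed in a proper parabolic subalgebra containing $\mathfrak b$, the original curve would lie in a fixed conjugate of that subalgebra. This is impossible, so Lemma 8 applies for generic $x$. It gives
$$b-1\le N-r-\tfrac12\dim\mathfrak n/\mathfrak n_\chi .$$
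Thus $b\le N-r+1$.

Suppose that equality holds. Then $\mathfrak n_\chi=\mathfrak n$, so modulo $\mathfrak b$ the element $\Gamma$ is a sum of negative simple root vectors, all with nonzero coefficients. By dimension, $V_{b-1}=[\mathfrak n,\mathfrak n]$. By the theory of the principal $sl_2$, $\operatorname{ad}\Gamma$ maps the span of the $r-1$ root vectors of height two injectively to $\mathfrak n/[\mathfrak n,\mathfrak n]$. The image lies in the line $V_b/V_{b-1}$. Hence $r=2$. $\Box$

### 4.3 The classification

**Theorem 11.** *Let Eq.(1) be Darboux integrable. Either $\mathfrak g$ is solvable, or its Levi factor and the order $m$ appear in the following table.*

| Levi factor | $m$ | $\dim L_x-\dim\operatorname{rad}\mathfrak g$ |
|---|---|---|
| $sl_2^q$, $q\ge1$ | $1,\ 2,\ 3$ | $3q+3-m$ |
| $sl_3$ | $2$ | $9$ |
| $sl_3\oplus sl_2^q$, $q\ge0$ | $3$ | $3q+8$ |
| $sp_4$ | $3,\ 4$ | $10,\ 9$ |
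| $G_2$ | $5,\ 6$ | $12,\ 11$ |

*In the cases $(sl_3,2)$, $(sp_4,3)$ and $(G_2,5)$ the radical is zero. Every entry is realized by an equation that is periodic in $n$ and has semisimple $\mathfrak g$.*

**Proof.** The simple ideals of the Levi factor are the simple quotients of $\mathfrak g$. Let $\mathfrak s$ be one of them. If $m\ge2$, the image in $\mathfrak s$ of the curve of Lemma 6 satisfies the assumptions of Section 4.2 with $b=m-1$.

If $\mathfrak s=sl_2$, then Eq.(6) gives $b\le2$, so $m\le3$.

Let $r\ge2$. Lemmas 5 and 7 give
$$m\ge\operatorname{codim}\overline W_n\ge N-r+1\ge2 . \tag{7}$$
If $r\ge3$, Lemma 10 gives $m\le N-r+1$, so every $\overline W_n$ attains the bound of Lemma 7. Then $\overline W_n=\overline W_{n+1}$ for all $n$. By Lemma 5(b) this proper parabolic subalgebra is an ideal, which is impossible. Hence $r=2$.

So $\mathfrak s$ is $sl_3$, $sp_4$ or $G_2$, and $N$ is the Coxeter number $h=3,4$ or $6$. By Eq.(7) and Lemma 10,
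$$h-1\le m\le h .$$
If $m=h-1$, then $W_n$ and $\overline W_n$ have the same codimension. Thus every $W_n$ contains the kernel of $\mathfrak g\to\mathfrak s$. By Lemma 5 this kernel is zero.

Suppose that the Levi factor had two ideals of rank two, with Coxeter numbers $h_1$ and $h_2$. Projecting $W_n$ to their sum would give $m\ge(h_1-1)+(h_2-1)>h_1$, a contradiction.

An ideal $sl_2$ can accompany an ideal of rank two only if $m=h\le3$, that is, only for $sl_3$ with $m=3$. This gives the first two columns, and the third follows from Eq.(5). The realizations are constructed in Section 5. $\Box$

**Corollary 12.** *For a Darboux integrable equation the following hold.*

*(a) If $\dim L_x=5$, then $\mathfrak g$ is solvable or has Levi factor $sl_2$. A simple factor other than $sl_2$ first occurs when $\dim L_x=8$.*

*(b) If $m\ge7$, then $\mathfrak g$ is solvable. The number $7$ cannot be lowered.*

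*(c) If $\mathfrak g$ is simple, the possible values of $\dim L_x$ are exactly $3,4,5,8,9,10,11,12$.*

## 5 Equations realizing all cases

Let a Lie algebra $\mathfrak g$ act on $m$-dimensional manifolds $S_n$. Let $R_n\subset S_n\times S_{n+1}$ be invariant submanifolds of dimension $m+1$. A *path* is a sequence $(s_n)$ with $(s_n,s_{n+1})\in R_n$. Take $A,E\in\mathfrak g$, put $E_j=(\operatorname{ad}A)^jE$, and let $\tau_n$ be functions on $S_n$.

**Lemma 13.** *Suppose that near some path the following conditions hold.*

1. *$E_j\tau_n=0$ for $j\le m-2$, and $E_{m-1}\tau_n$ does not vanish.*
2. *Both $(s_n,\tau_{n+1})$ and $(s_{n+1},\tau_n)$ are coordinate systems on $R_n$.*
3. *For some $k$, no nonzero element of $\mathfrak g$ fixes $k$ consecutive points of the path.*
4. *A function of $x$ and the path that can be expressed through $x,s_n$ for every $n$ depends only on $x$.*
5. *The $E_j$ generate $\mathfrak g$.*

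*Let the path move along the field $A+I(x)E$, with $I(x)$ arbitrary. Then $t_n=\tau_n(s_n)$ satisfies a Darboux integrable equation (1), with least order $m$ and Lie algebra $\mathfrak g$.*

**Proof.** By condition 1 and induction on $j$, $E_iA^j\tau_n$ is zero for $i+j\le m-2$ and equals $\pm E_{m-1}\tau_n$ for $i+j=m-1$. Hence $t_{n,[j]}=A^j\tau_n$ for $j<m$, and these functions are coordinates on $S_n$. Also
$$t_{n,[m]}=A^m\tau_n\pm I\,E_{m-1}\tau_n .$$
For $m=1$, eliminating $I$ gives Eq.(1).

For $m\ge2$, use the coordinates $t_{n+1},t_n,\dots,t_{n,[m-1]}$ on $R_n$. The fields $E_0,\dots,E_{m-3}$ span the $\partial/\partial t_{n,[j]}$ with $j\ge2$, and they annihilate $t_{n+1,x}$. So $t_{n+1,x}=f_n(t_n,t_{n+1},t_{n,x})$. Applying $E_{m-2}$ shows that $\partial f_n/\partial t_{n,x}\ne0$.

By condition 2, the variable $x$, the path and the derivatives of $I$ are equivalent to the dynamical variables. Thus $I$ is an $n$-integral, and its order is least by condition 4.

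By condition 3, $\mathfrak g$ acts locally freely on segments $(s_n,\dots,s_{n+k})$. Moreover, the two directions in which only one endpoint moves are not tangent to the orbits. The Frobenius theorem gives an invariant $F_n$ with nonzero derivative in both directions. It is annihilated by $A$ and by all $E_j$. So it is a function of $t_n,\dots,t_{n+k}$ with $D_xF_n=0$.

Finally, the Taylor coefficients of $Z(x,I)$ are, up to nonzero factors, the $E_j$. They generate $\mathfrak g$ by condition 5. $\Box$

In the cases below, path segments form irreducible varieties. Conditions 1–3 need only be checked generically, since a path avoiding countably many proper subvarieties can be chosen one step at a time.

### 5.1 Case 1: $sl_2^q$

Let $c_n$ have period $q$, with $c_1,\dots,c_q$ distinct. Let the factor of $sl_2^q$ with number $n \bmod q$ act projectively on a variable $v_n$. Take
$$A=\sum_n(c_n-v_n^2)\frac{\partial}{\partial v_n},\qquad E=\sum_n\frac{\partial}{\partial v_n},\qquad s_n=(v_n,\dots,v_{n+m-1}).$$
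For $m=1,2,3$ respectively, put
$$\tau_n=v_n,\qquad \tau_n=v_{n+1}-v_n,\qquad \tau_n=\frac{v_{n+2}-v_{n+1}}{v_{n+1}-v_n}.$$
Here $E_1=2\sum v_n\,\partial/\partial v_n$ and $E_2=2\sum(c_n+v_n^2)\,\partial/\partial v_n$. Conditions 1, 2 and 4 follow directly, and condition 3 holds with $k=3q$.

The algebra generated by the $E_j$ contains both eigencomponents of $E_2$ under $\operatorname{ad}E_1$. Their commutators produce all powers of $c_n$ as coefficients, so Vandermonde's determinant gives condition 5. For $q=1$ we obtain $\dim L_x=5,4,3$.

### 5.2 Case 2: simple algebras of rank two

Let $\mathfrak g=sl_3,\ sp_4$ or $G_2$. Correspondingly, $h=3,4,6$ and $\nu=1,2,3$, and $\dim\mathfrak g=2h+2$. Take Chevalley generators $e_i,H_i,e_i^-$ indexed by $i\in\mathbb Z/2$, with $\alpha_0$ long. Normalize the invariant form so that
$$(e_i,e_i^-)=d_i,\qquad (H_i,H_i)=2d_i,\qquad (H_0,H_1)=-\nu .$$

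Put $A=e_0^-+e_1^-$, and let $E$ be a highest root vector. The $E_j$ span an irreducible module of dimension $2h-1$ for the principal $sl_2$, complementary to that $sl_2$. So they generate a nonzero ideal, which gives condition 5.

Let $G$ be the adjoint group, $B^-$ the negative Borel subgroup and $U=\exp\mathfrak n$. Let $P_i$ be the parabolic subgroup generated by $B^-$ and $\exp(\mathbb Ce_i)$. A *gallery* is a sequence $\beta_n\in G/B^-$ in which $\beta_n$ and $\beta_{n+1}$ have the same image in $G/P_n$. Generically,
$$\beta_n=u_nB^-,\qquad u_n\in U,\qquad u_{n+1}=u_n\exp(\gamma_ne_n),\qquad\gamma_n\in\mathbb C .$$
Let $a_i:U\to\mathbb C$ be the homomorphism given by the coefficient of $e_i$ in $\log u$. We apply Lemma 13 in two ways.

* For $m=h-1$, take $S_n=G/P_{n-1}$, let $s_n$ be the image of $\beta_n$, and put $\tau_n=a_n$. Here $R_n\cong G/B^-$.
* For $m=h$, take $S_n=G/B^-$, $s_n=\beta_n$ and $\tau_n=d_0a_0+d_1a_1$.

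*Condition 1.* The vector $E_j$ has height $h-1-j$, so it annihilates $a_0$ and $a_1$ for $j\le h-3$. Next, $E_{h-2}=p_0e_0+p_1e_1$ is nonzero, and
$$d_0p_0+d_1p_1=(A,[A,E_{h-3}])=0 .$$
Thus $E_{h-2}a_i=p_i\ne0$, while $E_{h-2}$ annihilates $d_0a_0+d_1a_1$. The nonzero Cartan element $E_{h-1}$ sends this sum to $\sum d_i\alpha_i(E_{h-1})a_i\not\equiv0$.

*Conditions 2 and 4.* Right multiplication by $\exp(\gamma e_i)$ adds $\gamma$ to $a_i$, which gives condition 2. A function as in condition 4 is a function on $G/B^-$ that is constant along both fibrations $G/B^-\to G/P_i$. It is constant because $P_0$ and $P_1$ generate $G$.

*Condition 3.* It suffices to find one gallery segment with zero stabilizer, starting at either parity. A reduced word for the longest Weyl group element $w_0$ gives a gallery from $w_0B^-$ to $B^-$, whose stabilizer is the Cartan subalgebra. Continue it by $\exp(e_i)B^-$ and $\exp(e_i)\exp(e_j)B^-$, where $i,j$ are the next two letters. A Cartan element $H$ fixes both points only if $\alpha_i(H)=\alpha_j(H)=0$.

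We now write down the equations. Motion of $uB^-$ along $A+IE$ means that
$$\operatorname{Ad}_u^{-1}(A+IE)-u^{-1}u_x\in\operatorname{Lie}B^- .$$
Write $\log u=y_1+y_2+\cdots$ by height, so that $y_1=a_0e_0+a_1e_1$. The component of height one is
$$y_{1,x}=-[y_2,A]+\tfrac12[y_1,[y_1,A]] .$$
Pairing with $A$, and using $[y_1,A]=a_0H_0+a_1H_1$, we get
$$(d_0a_0+d_1a_1)_x=-(d_0a_0^2+d_1a_1^2-\nu a_0a_1). \tag{8}$$

**Example 14.** For $m=h-1$ we have $a_n(u_n)=t_n$ and $a_{n+1}(u_n)=t_{n+1}$. So Eq.(8) is Eq.(2), and $\dim L_x=h+6$. For $\nu=1$ this is the autonomous equation
$$t_{n+1,x}+t_{n,x}+t_n^2-t_nt_{n+1}+t_{n+1}^2=0 .$$
It has the $n$-integral $(-1)^n(t_{n,xx}+3t_nt_{n,x}+t_n^3)$ and a nine dimensional ring. For $\nu=3$ the ring is twelve dimensional and $m=5$.

**Example 15.** For $m=h$ the unknown is $w_n=d_nt_n+d_{n+1}t_{n+1}$, where $t_n$ solves Eq.(2). Put
$$\kappa=\frac{4-\nu}{4(1+2\nu)},\qquad \delta=\frac12\sqrt{\frac{\nu}{1+2\nu}},\qquad z_n=(-1)^n\delta\big((2+d_n)t_n-(2+d_{n+1})t_{n+1}\big).$$
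Eq.(8) becomes $w_{n,x}=-\kappa w_n^2-z_n^2$. Both $z_{n+1}-z_n$ and $w_{n+1}-w_n$ are multiples of $t_{n+2}-t_n$, and comparing them gives
$$\sqrt{-w_{n+1,x}-\kappa w_{n+1}^2}-\sqrt{-w_{n,x}-\kappa w_n^2}=(-1)^n\,\delta\,\frac{2+d_n}{d_n}\,(w_{n+1}-w_n).$$
For $\nu=1,2,3$ this equation has $\dim L_x=h+5=8,9,11$.

### 5.3 Case 3: $sl_3\oplus sl_2^q$ with $q\ge1$

Let $(e,H,e^-)$ be a principal triple of this algebra, and let $e_\theta$ be a highest root vector of $sl_3$. Let $C\in sl_2^q$ be obtained by multiplying the $q$ components of $e$ by distinct constants. Take $E=e$ and $A=e^-+e_\theta+C$. Then
$$E_1=-H,\qquad E_2=-2e^-+4e_\theta+2C .$$
The algebra generated by the $E_j$ contains the three eigencomponents of $E_2$ under $\operatorname{ad}H$. The triple and $e_\theta$ generate an algebra containing the ideal $sl_3$, and the remaining factors are obtained as in Case 1. This gives condition 5.

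Let $S_n=\Pi_n\times\mathbb P^1$, where $\Pi_n$ is the projective plane or its dual. Two kinds of steps alternate.

* At an even step, keep the point $v\in\mathbb P^1$ and pass from a point of the plane to a line through it, or from a line to a point on it.
* At an odd step, keep the element of $\Pi_n$ and choose a new $v$ freely. The next $sl_2$ factor, in cyclic order, acts on the new $v$.

The principal $sl_2$ acts on $\Pi_n$ as on binary quadratic forms up to scale. Let $\zeta_1,\zeta_2$ be the roots of the form, in a coordinate where $e$ and $H$ generate the affine group. Put
$$\tau_n=\frac{v-\zeta_1}{\zeta_2-\zeta_1}.$$

The fields $e$ and $H$ annihilate $\tau_n$, and $e^-$ does not. The three terms of $E_2\tau_n$ have different $H$-weights, so condition 1 holds with $m=3$. Condition 2 holds because $\tau_n$ is nonconstant in $v$ and along a generic line of $\Pi_n$. Condition 3 follows from Cases 1 and 2. A function as in condition 4 does not depend on $v$, by the odd steps, and is then constant as in Case 2.

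This completes the proof of Theorem 11.
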